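# Multi-Nucleon Contact Interactions of Chiral Effective Field Theory to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct minimal, Lorentz-covariant, $C$- and $P$-even bases of contact operators at every chiral order, for any number of nucleons and at most one pion. The leading terms of the covariant amplitudes are shown to be in one-to-one correspondence with pairs of polynomial threshold wave functions. The resulting Hilbert series are summed in closed form for the two-nucleon, two-nucleon-pion and three-nucleon sectors. The three-nucleon contact interaction has $1,13,93,421,\dots$ on-shell couplings at orders $Q^0,Q^2,Q^4,Q^6,\dots$, and the two-nucleon-pion vertex has $1,16,60,159,\dots$ at orders $Q,Q^3,Q^5,Q^7,\dots$. We also obtain the Hilbert series graded by the number of derivatives to all orders, and correct two counts in the literature.

## 1 Introduction

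In chiral effective field theory (ChEFT), nuclear forces arise from pion exchange and from contact interactions among nucleons [1]. The contact terms carry the couplings that must be fitted to few-body data, so a minimal basis for them is needed at each order in the small momentum $Q$.

The two-nucleon sector is well understood. Its center-of-mass potential has $2,7,15,26$ couplings at orders $Q^0,\dots,Q^6$ [2], three of the 15 vanish on shell [3], and the five invariant amplitudes are classical [4]. Much less is known beyond it. The three-nucleon contact force has one coupling at $Q^0$ [5] and thirteen at $Q^2$ [6]. The latter have recently been recast in partial waves [7, 8] and treated with a non-relativistic Hilbert series [9]. The two-nucleon-pion vertex has reached order $Q^3$, where it contributes sixteen couplings to the three-nucleon force [10]. Covariant and non-relativistic Lagrangians have been matched case by case at low orders [10, 11].

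Sun, Wang and Yu [12] treated all three sectors covariantly. They counted and listed the $C$- and $P$-even operators of type $N^4D^k$ for $k\le6$, and of types $N^4uD^k$ and $N^6D^k$ for $k\le3$. Their lists are organized by the number of derivatives. As they note, this differs from the chiral order, because a derivative on a nucleon can produce its mass.

In this paper we remove the restriction on the order, for both ways of counting.

- For any number $A$ of nucleons, with or without one pion, we prove that the covariant operators of a given chiral order correspond one-to-one to certain Galilean-invariant polynomials. An explicit rule converts each polynomial into a covariant operator.
- For $A=3$ we write down the basis at all orders and sum its Hilbert series. We do the same for the two-nucleon-pion sector. To our knowledge these sectors had not been counted by chiral order beyond $Q^2$ and $Q^3$, respectively.
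- We sum the derivative-graded series of Ref. [12] to all orders. Its $N^4$ and $N^6$ counts are confirmed. For $N^4uD$ and $N^4uD^3$ we find 8 and 34 operators instead of 7 and 32.

Two ingredients are borrowed. The Hilbert series with discrete symmetries follows Refs. [12, 13, 14]. Contact forces were assembled from products of zero-range states, through order $Q^2$, in Ref. [7].

Section 2 defines the chiral order and proves the correspondence. Sections 3 and 4 give the counting formulas and the bases, and Sec. 5 evaluates them sector by sector. Section 6 treats the counting by derivatives, and Sec. 7 concludes. The integrals needed in Sec. 6 are collected in the Appendix.

## 2 Contact Lagrangian and Power Counting

### 2.1 Sectors and Redundancies

We consider Lorentz- and isospin-invariant operators of the types

$$
\mathcal L_A:\ \overline N^AN^AD^k,\qquad \mathcal L_{\pi A}:\ \overline N^AN^Au\,D^k,\qquad A\ge2, \tag{2.1}
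$$

in the chiral limit and without external sources. As in Ref. [12], operators are identified under integration by parts, Fierz identities, commutation of derivatives and the equations of motion. Terms with additional factors of $u_\mu$ produced in this way are assigned to sectors with more pions.

An operator is then represented by its on-shell contact amplitude [13], with $u_\mu\propto\partial_\mu\pi$. We allow complex coefficients. Hermitian conjugation is an antilinear involution of the operator spaces below, so their complex dimensions equal the numbers of real couplings.

### 2.2 Chiral Order

Let $p_i$ and $p_i'$ be the incoming and outgoing nucleon momenta, and let $(\omega,\mathbf k)$ be the incoming pion momentum. In $\mathcal L_A$ we set $\mathbf k=0$. In the frame where $\sum_i(\mathbf p_i+\mathbf p_i')=0$, write

$$
\mathbf p_i=\mathbf q_i-\frac{\mathbf k}{2A},\qquad \mathbf p_i'=\mathbf q_i'+\frac{\mathbf k}{2A},\qquad \sum_i\mathbf q_i=\sum_i\mathbf q_i'=0 .
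$$

With $E=\sum_i\mathbf q_i^2$ and $E'=\sum_i\mathbf q_i'^2$, the energy transfer is

$$
\Omega=\sum_i\Big(\sqrt{M^2+\mathbf p_i'^2}-\sqrt{M^2+\mathbf p_i^2}\Big)=\frac{E'-E}{2M}+O(Q^4). \tag{2.2}
$$

We use canonical spinors and, if there is a pion, substitute $\omega=\Omega$. The amplitude becomes a power series in $\mathbf q,\mathbf q',\mathbf k$. One constraint $F=0$ remains, with lowest-degree term $F_2$:

$$
\begin{aligned}
\mathcal L_A:&\quad F=2M\Omega, & F_2&=E'-E,\\
\mathcal L_{\pi A}:&\quad F=\mathbf k^2-\Omega^2, & F_2&=\mathbf k^2 .
\end{aligned}\tag{2.3}
$$

Let $\mathcal O_n$ be the space of $C$- and $P$-even operators whose amplitude starts at degree $n$ or higher, after a suitable multiple of $F$ is added. The number of couplings of chiral order $Q^n$ is

$$
h_n=\dim\,\mathcal O_n/\mathcal O_{n+1}. \tag{2.4}
$$

This definition does not refer to a basis. Any operator list that reproduces all amplitudes through order $Q^n$ has at least $h_0+\dots+h_n$ entries.

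In Weinberg's counting such an operator has index $\Delta=n+A-2$. It first enters the potential at order $\nu=n$, $n+2$ and $n+3$ in the $NN$, $\pi NN$ and $3N$ sectors, respectively.

### 2.3 Wave Functions and Discrete Symmetries

Let $W$ be the space of totally antisymmetric $A$-nucleon spin-isospin wave functions that are polynomial in the $\mathbf q_i$. It is graded by degree. We raise one set of spin and isospin indices with the $SU(2)$ epsilon tensor. Each Taylor term of an amplitude then lies in $W\otimes W$, times a polynomial in $\mathbf k$, with the first factor depending on $\mathbf q'$.

Parity multiplies a term of degree $n$ by $(-1)^n$, with an extra minus sign for a pion.

By the $CPT$ theorem, $CP$ acts on amplitudes as reciprocity: it exchanges the initial and final states and reverses their momenta and spins. Composing this with $P$ and an isospin rotation by $\pi$ shows that, on isoscalar operators, $C$ acts as

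$$
X:\quad w(\mathbf q')\otimes w'(\mathbf q)\mapsto w'(\mathbf q')\otimes w(\mathbf q),\qquad \mathbf k\mapsto-\mathbf k,\qquad \pi^a\mapsto-\pi^a . \tag{2.5}
$$

The last sign is the $G$-parity of the pion. With it, the axial vertex $\boldsymbol\sigma\cdot\mathbf k\,\tau^a\pi^a$ is even, as it must be.

### 2.4 Reduction to Leading Terms

Let $\mathcal Y_l$ be the harmonic polynomials of degree $l$ in $\mathbf k$, and set

$$
\Phi=\mathbb C\,\omega_2\oplus\bigoplus_{l\ge1}\mathcal Y_l,\qquad \omega_2=\frac{E'-E}{2M}.
$$

The element $\omega_2$ has degree two and is odd under $X$. The superscript "inv" will mean invariance under rotations, isospin and $X$.

**Correspondence.** *For every $A\ge2$, taking the leading term of the amplitude gives isomorphisms*

$$
\begin{aligned}
\mathcal L_A:&\quad \mathcal O_n/\mathcal O_{n+1}\cong\big[(W\otimes W)/(E'-E)\big]^{\rm inv}_n, && n\text{ even},\\
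\mathcal L_{\pi A}:&\quad \mathcal O_n/\mathcal O_{n+1}\cong\big[W\otimes W\otimes\Phi\otimes\pi\big]^{\rm inv}_n, && n\text{ odd}.
\end{aligned}\tag{2.6}
$$

*For the other values of $n$ the quotient vanishes.*

*The map is well defined and injective.* Two representatives of an amplitude differ by $Fg$. If both start at degree $n$ or higher, then $g$ starts at degree $n-2$ or higher. Their degree-$n$ terms therefore agree modulo $F_2$. Conversely, if the degree-$n$ term equals $F_2g$, subtracting $Fg$ shows that the operator lies in $\mathcal O_{n+1}$.

*Its image is contained in the stated space.* The symmetries preserve the degree and the ideal generated by $F$. They form a compact group, so averaging gives an invariant representative of the leading term. Parity fixes whether $n$ is even or odd.

An amplitude containing $u_\mu$ lies in the ideal generated by $\mathbf k$ and $\Omega$, and so does $F$. At $\mathbf k=0$ its leading term is thus a multiple of $E'-E$. Modulo $\mathbf k^2$, any polynomial in $\mathbf k$ is a unique sum of harmonic polynomials, and its $l=0$ part is its value at $\mathbf k=0$. This gives the factor $\Phi$.

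*The map is surjective.* Take an invariant polynomial $V$ and expand it in the Pauli matrices $\boldsymbol\sigma_i$ and $\boldsymbol\tau_i$ of the nucleon lines. By the first fundamental theorem for $SO(3)$ [15], $V$ is a sum of complete contractions of $\mathbf q_i,\mathbf q_i',\mathbf k,\boldsymbol\sigma_i$ with $\delta_{ab}$ and $\epsilon_{abc}$. Keep the isospin structure, define $v^\mu=\sum_i(p_i+p_i')^\mu/(2AM)$, and substitute

$$
\begin{gathered}
\mathbf q_i\to p_i^\mu-\frac1A\sum_jp_j^\mu,\qquad \mathbf q_i'\to p_i'^\mu-\frac1A\sum_jp_j'^\mu,\qquad \mathbf k\to k^\mu,\qquad \omega_2\to v\cdot k,\\
\boldsymbol\sigma_i\to(\gamma^\mu\gamma^5)_i,\qquad \delta_{ab}\to-g_{\mu\nu},\qquad \epsilon_{abc}\to\epsilon_{\mu\nu\rho\sigma}v^\sigma .
\end{gathered}\tag{2.7}
$$

The sign of the last tensor is chosen so that it reduces to $\epsilon_{abc}$ at rest. The result is polynomial in the four-momenta, so it defines a local covariant product of $A$ nucleon bilinears. With a pion, every term contains a factor $k^\mu$, which supplies the derivative in $u_\mu$.

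In our frame $v=(1+O(Q^2),\mathbf 0)$. The time components of the three four-vectors in the first line of Eq. (2.7) are $O(Q^2)$. For Dirac spinors $U$ built from two-spinors $\xi$,

$$
\overline U'U=\xi'^\dagger\xi+O(Q^2),\qquad \overline U'\gamma^\mu\gamma^5U=\big(O(Q),\ \xi'^\dagger\boldsymbol\sigma\xi+O(Q^2)\big).
$$

Each time component is therefore of higher order than the corresponding space components. Since $V$ is antisymmetric, the sum over contractions of identical fields only multiplies it by $\pm(A!)^2$. Up to this factor, the amplitude is $V$ plus higher orders. Projecting the operator on its $C$- and $P$-even part leaves $V$ unchanged. This proves Eq. (2.6).

Applying Eq. (2.7) and this projection to a basis of the right side of Eq. (2.6), for all degrees up to $n$, gives a complete and minimal covariant Lagrangian through order $Q^n$.

## 3 Operator Counting via the Hilbert Series

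Let $t$ count the degree, and let $x$ and $y$ be torus variables for rotations and isospin. Define

$$
s(x)=x^{1/2}+x^{-1/2},\qquad c=x+x^{-1},\qquad \delta(t,x)=1-tc+t^2,\qquad R(t,x)=\frac1{(1-t)\,\delta(t,x)} .
$$

One nucleon has the character $s(x)s(y)R(t,x)$. Antisymmetrizing and removing the total momentum gives

$$
\chi_W=\frac1{R(t,x)}\sum_{\lambda\vdash A}\frac{\operatorname{sgn}\lambda}{z_\lambda}\prod_{r\in\lambda}s(x^r)s(y^r)R(t^r,x^r)
=\sum_{J,I}m_{JI}(t)\,\chi_J(x)\chi_I(y). \tag{3.1}
$$

Here $A!/z_\lambda$ is the number of permutations of cycle type $\lambda$. The series $m_{JI}(t)$ counts the multiplets of spin $J$ and isospin $I$.

### 3.1 Counting without Pions

Set

$$
B(t)=\sum_{J,I}m_{JI}(t)^2,\qquad K(t)=\sum_{J,I}m_{JI}(t). \tag{3.2}
$$

The singlets of $W\otimes W$ are counted by $B(t)$. Only the pairing of a multiplet with itself contributes to the trace of $X$, with sign $(-1)^{2J+2I}=1$. This trace is therefore $K(t^2)$.

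Multiplication by $E'-E$ is injective and odd under $X$. Passing to the quotient thus multiplies the dimension series by $1-t^2$ and the trace series by $1+t^2$. Hence $H_A=\sum_nh_nt^n$ is

$$
H_A(t)=\tfrac12\big[(1-t^2)B^{\rm even}(t)+(1+t^2)K(t^2)\big], \tag{3.3}
$$

where "even" selects the even powers of $t$.

Potentials are often parametrized without using the equations of motion. The center-of-mass potentials are counted by the same expression before the quotient,

$$
H_A^{\rm off}(t)=\tfrac12\big[B^{\rm even}(t)+K(t^2)\big]. \tag{3.4}
$$

### 3.2 Counting with One Pion

The character of $\Phi$ is $(1-t^2)(R-1)$, so the singlets are counted by

$$
B_\pi(t)=(1-t^2)\int d\mu(x)\,d\mu(y)\,\chi_W^2\,\chi_1(y)\,(R-1), \tag{3.5}
$$

with $d\mu$ the $SU(2)$ Haar measure.

The trace of $X$ again comes from a multiplet coupled to itself, now to spin $l$ and isospin 1. This requires $l\le2J$ and $I\ne0$, and parity requires $l$ to be odd. The sign is $(-1)^{2J-l}(-1)^{2I-1}(-1)^{l+1}=1$. Therefore

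$$
H_{\pi A}(t)=\tfrac12\big[B_\pi^{\rm odd}(t)+K_\pi(t)\big],\qquad
K_\pi(t)=\sum_{J,\ I\neq0}m_{JI}(t^2)\sum_{l\ {\rm odd},\ l\le2J}t^l . \tag{3.6}
$$

## 4 Operator Bases via Threshold Wave Functions

### 4.1 Pairs of Multiplets

Let $w_\alpha$ be a basis of multiplets of $W$, with degrees $d_\alpha$. For multiplets with equal $J$ and $I$, and with $d_\alpha+d_\beta$ even, define

$$
V_{\alpha\beta}=(1+X)\,[w_\alpha(\mathbf q')\otimes w_\beta(\mathbf q)]_{0,0}. \tag{4.1}
$$

The subscripts give the coupled spin and isospin. By Sec. 3.1, the unordered pairs $\{\alpha,\beta\}$ label a basis of the potentials counted in Eq. (3.4).

Multiplication by $E$ is injective on $W$. Choosing a graded invariant complement $W_0$ of $EW$ therefore gives $W=\mathbb C[E]\otimes W_0$, and

$$
W\otimes W=\mathbb C[E+E',\,E-E']\otimes W_0\otimes W_0 .
$$

An on-shell basis is consequently

$$
(E+E')^r\,V_{\alpha\beta},\qquad r\ge0,\qquad w_\alpha,w_\beta\in W_0 . \tag{4.2}
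$$

With a pion, a basis is

$$
(1+X)\,[w_\alpha\otimes w_\beta]_{l,1}\cdot\mathcal Y_l(\mathbf k)\,\pi\quad(l\ge1),\qquad
(1+X)\,\omega_2\,[w_\alpha\otimes w_\beta]_{0,1}\cdot\pi . \tag{4.3}
$$

Here $\{\alpha,\beta\}$ runs over all unordered pairs in $W$ that satisfy the triangle rules and give odd total degree. The sign found in Sec. 3.2 shows that no diagonal term vanishes.

For $A=2$ the $w_\alpha$ are the partial waves $E^e\,[\mathcal Y_L(\mathbf q_1)\otimes\chi_S]_J\,\eta_I$ with $L+S+I$ odd, where $\chi_S$ and $\eta_I$ are the spin and isospin states.

### 4.2 Three-Nucleon Wave Functions

With $\zeta=e^{2\pi i/3}$, we use the complex Jacobi vectors of Ref. [16],

$$
\mathbf z=\mathbf q_1+\zeta\mathbf q_2+\zeta^2\mathbf q_3,\qquad \bar{\mathbf z}=\mathbf q_1+\zeta^2\mathbf q_2+\zeta\mathbf q_3,\qquad \mathbf z\cdot\bar{\mathbf z}=\tfrac32E .
$$

The polynomials in these vectors form a free module over $\mathbf z^2$, $\mathbf z\cdot\bar{\mathbf z}$ and $\bar{\mathbf z}^2$. Its generators are the components of the symmetric traceless tensors

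$$
\{(\mathbf z\times\bar{\mathbf z})^\epsilon\,\mathbf z^a\,\bar{\mathbf z}^b\}_L,\qquad \epsilon\in\{0,1\},\qquad L=a+b+\epsilon . \tag{4.4}
$$

This fact is known from atomic physics [17], and has a short proof. At generic $\mathbf z,\bar{\mathbf z}$, contract the tensors with a null vector $\mathbf n$. They become the monomials $n_3^\epsilon n_1^an_2^b$ in the coordinates $n_1=\mathbf n\cdot\mathbf z$, $n_2=\mathbf n\cdot\bar{\mathbf z}$ and $n_3=\mathbf n\cdot(\mathbf z\times\bar{\mathbf z})$. The null condition only eliminates $n_3^2$, so the tensors are independent over the three scalars. They also span, because

$$
\frac{1}{(1-t^2)^3}\sum_L(2L+1)\big[(L+1)t^L+Lt^{L+1}\big]=\frac1{(1-t)^6}.
$$

Let $\chi^0$ be the symmetric spin-$\frac32$ multiplet. Let $\chi^\pm$ be the spin-$\frac12$ multiplets with highest weights

$$
|\!\downarrow\uparrow\uparrow\rangle+\zeta^{\pm1}|\!\uparrow\downarrow\uparrow\rangle+\zeta^{\mp1}|\!\uparrow\uparrow\downarrow\rangle .
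$$

Define $\eta^0$ and $\eta^\pm$ in the same way for isospin. Before antisymmetrization, a basis of multiplets is

$$
|\alpha\rangle=(\mathbf z\cdot\bar{\mathbf z})^e(\mathbf z^2)^f(\bar{\mathbf z}^2)^{\bar f}\,
\big[\{(\mathbf z\times\bar{\mathbf z})^\epsilon\mathbf z^a\bar{\mathbf z}^b\}_L\otimes\chi^\sigma\big]_J\,\eta^\tau,\qquad \sigma,\tau\in\{0,\pm1\}. \tag{4.5}
$$

A cyclic permutation multiplies $|\alpha\rangle$ by a phase, which is 1 exactly when

$$
2f-2\bar f+a-b+\sigma+\tau\equiv0\pmod 3. \tag{4.6}
$$

The transposition $(23)$ maps $|\alpha\rangle$ to $(-1)^\epsilon|\bar\alpha\rangle$. The label $\bar\alpha$ is obtained by $f\leftrightarrow\bar f$, $a\leftrightarrow b$, $\sigma\to-\sigma$ and $\tau\to-\tau$. A basis of $W$ is therefore

$$
w_\alpha=|\alpha\rangle-(-1)^\epsilon|\bar\alpha\rangle . \tag{4.7}
$$

There is one multiplet for each unordered pair $\{\alpha,\bar\alpha\}$ obeying Eq. (4.6), except that $\alpha=\bar\alpha$ is omitted when $\epsilon=0$. The multiplets with $e=0$ span $W_0$.

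Equations (4.2), (4.7) and (2.7) give the minimal covariant three-nucleon basis at every order. No Fierz or Schouten relation remains to be solved.

## 5 Multi-Nucleon Sector

### 5.1 Two-Nucleon Contact Operators

Set $F_a=s(x)^2R(t,x)$ and $F_b=c\,R(-t,x)$. By Eq. (3.1), the $I=0$ and $I=1$ parts of $\chi_W$ are $(F_a+F_b)/2$ and $(F_a-F_b)/2$.

The measure is $d\mu=\frac12(2-c)\,dx/(2\pi ix)$ on the unit circle. The residues at $x=0,\pm t$ give:

| $f$ | $\int d\mu\,f$ | $\int d\mu\,Rf$ |
|---|---|---|
| $F_a^2$ | $\dfrac2{(1-t)^3}$ | $\dfrac{2-t}{(1-t)^6(1+t)}$ |
| $F_aF_b$ | $0$ | $\dfrac t{(1-t)(1-t^2)(1-t^4)}$ |
| $F_b^2$ | $\dfrac{2(1+t+t^2-t^3)}{(1-t^2)^3}$ | $\dfrac{2-t}{(1-t)(1-t^2)^3}$ |

Then $B=\frac12\int d\mu\,(F_a^2+F_b^2)$ has even part $(2+4t^2)/(1-t^2)^3$. Counting the partial waves gives $K=2/(1-t)^2$. Hence

$$
H_2=\frac{2+3t^2}{(1-t^2)^2},\qquad H_2^{\rm off}=\frac{2+t^2}{(1-t^2)^3}. \tag{5.1}
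$$

These give $2,7,12,17$ and $2,7,15,26$, in agreement with Refs. [2, 3]. This sector serves as a check of the method.

### 5.2 Two-Nucleon-Pion Operators

The isovector part of $\chi_W^2$ is $(3F_a^2-2F_aF_b-F_b^2)/4$. Inserting the table above in Eq. (3.5) gives

$$
B_\pi^{\rm odd}=\frac{2t\,(1+11t^2+4t^4-5t^6+t^{10})}{(1-t^2)^5(1+t^2)}.
$$

For the trace, $(1-t^2)m_{J1}$ equals $t^J$ for odd $J$, and $t^{J-1}+t^J+t^{J+1}$ for even $J\ge2$. Summing in Eq. (3.6) gives $K_\pi=2t^3/[(1-t^2)(1-t^4)^2]$. The result is

$$
H_{\pi2}=\frac{t\,(1+13t^2+13t^4-5t^8+t^{10}+t^{12})}{(1-t^2)^3(1-t^4)^2}
=t+16t^3+60t^5+159t^7+337t^9+\cdots \tag{5.2}
$$

Direct enumeration of Eq. (4.3) confirms the first terms. At order $Q^3$ there are $2,11,3$ operators with $l=0,1,2$. At order $Q^5$ there are $7,28,20,5$ with $l=0,1,2,3$.

Reference [10] instead uses a static off-shell pion, whose vertex is any polynomial that vanishes at $\mathbf k=0$. This replaces $\Phi$ by a space with character $R-1$, and divides both $B_\pi$ and $K_\pi$ by $1-t^2$. The static vertices are therefore counted by

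$$
\frac{H_{\pi2}}{1-t^2}=t+17t^3+77t^5+\cdots .
$$

Removing $\mathbf k^2$ times the lower-order vertices restores $H_{\pi2}$. The numbers 17 and 16 are those of Ref. [10], and Eq. (5.2) extends that counting to all orders.

### 5.3 Three-Nucleon Contact Operators

Write $J=j+\frac12$. Let $T_j^{(1)},T_j^{(2)},T_j^{(3)}$ be the graded traces of the identity, a transposition and a three-cycle on the spin-$J$ multiplets, before isospin is included.

These permutations act on $(t\mathbf z,t\bar{\mathbf z})$ with eigenvalues $(\lambda_1,\lambda_2)=(t,t)$, $(t,-t)$ and $(\zeta t,\zeta^2t)$. By Eq. (4.4), their trace on the orbital multiplets with angular momentum $L$ is

$$
o_L=\frac{g_L+\lambda_1\lambda_2\,g_{L-1}}{(1-\lambda_1^2)(1-\lambda_1\lambda_2)(1-\lambda_2^2)},\qquad
g_L=\frac{\lambda_1^{L+1}-\lambda_2^{L+1}}{\lambda_1-\lambda_2}.
$$

Spin $\frac32$ contributes $o_{j-1}+o_j+o_{j+1}+o_{j+2}$. This holds also for $j=0$, because $o_{-1}=-o_0$. Spin $\frac12$ contributes $o_j+o_{j+1}$ times the character $2,0,-1$ of the mixed representation of $S_3$. We find

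$$
T_j^{(1)}=\frac{t^{j-1}[\,j+(j+2)t\,]}{(1-t)^3},\qquad
T_j^{(2)}=\frac{1-(-1)^j}{2}\,\frac{t^{j-1}}{1-t^2},\qquad
T_j^{(3)}=\frac{t^{j-1}\,\theta_j}{1-t^3}, \tag{5.3}
$$

where $\theta_j=-t,\ 1,\ t-1$ for $j\equiv0,1,2\pmod3$.

Total antisymmetry selects the mixed representation for $I=\frac12$ and the sign representation for $I=\frac32$:

$$
m_{J,1/2}=\tfrac13\big(T_j^{(1)}-T_j^{(3)}\big),\qquad
m_{J,3/2}=\tfrac16\big(T_j^{(1)}-3T_j^{(2)}+2T_j^{(3)}\big). \tag{5.4}
$$

With $S_{ab}=\sum_jT_j^{(a)}T_j^{(b)}$, Eq. (3.2) becomes

$$
\begin{aligned}
B&=\tfrac1{36}\big(5S_{11}+9S_{22}+8S_{33}-6S_{12}-4S_{13}-12S_{23}\big),\\
K&=\frac12\left[\frac{3-t}{(1-t)^5}-\frac1{(1-t^2)^2}\right].
\end{aligned}\tag{5.5}
$$

Each $S_{ab}$ is a geometric series, or a derivative of one, on every residue class of $j$ modulo 6. The sums are

$$
\begin{aligned}
S_{11}&=\frac{5-4t+t^2}{(1-t)^9(1+t)}, & S_{12}&=\frac{1+3t+t^4-t^5}{(1-t)^3(1-t^2)(1-t^4)^2},\\
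S_{22}&=\frac1{(1-t^2)^2(1-t^4)}, & S_{13}&=\frac{-1+t^2+t^3+t^4}{(1-t^3)^2(1-t^6)},\\
S_{33}&=\frac{2+t^2(1-t)^2}{(1-t^3)^2(1-t^6)}, & S_{23}&=\frac{1-t^5-t^8+t^9}{(1-t^2)(1-t^3)(1-t^{12})}.
\end{aligned}\tag{5.6}
$$

Together with Eqs. (3.3) and (3.4), these give the three-nucleon series in closed form.

The coefficients of $B$ at $t^0,t^2,\dots,t^{10}$ are $1,19,179,957,3716,11682$. Those of $K$ at $t^0,t,\dots,t^5$ are $1,7,19,45,86,154$. Hence

$$
\begin{aligned}
H_3&=1+13t^2+93t^4+421t^6+1445t^8+4103t^{10}+\cdots,\\
H_3^{\rm off}&=1+13t^2+99t^4+501t^6+1901t^8+5918t^{10}+\cdots .
\end{aligned}\tag{5.7}
$$

The pole of highest order in $H_3$ is $\frac{160}9(1-t^2)^{-8}$, so $h_{2n}\sim 2n^7/567$ at large $n$.

The low orders can also be read off from the multiplicities (5.4). In the table, the last two columns count the potentials (4.1) of positive and negative channel parity.

| $(J,I)$ | multiplets at degree $0,1,2,3$ | $Q^2$: $(+,-)$ | $Q^4$: $(+,-)$ |
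|---|---|---|---|
| $(\frac12,\frac12)$ | 1, 2, 4, 7 | 4, 3 | 20, 14 |
| $(\frac32,\frac12)$ | 0, 2, 5, 9 | 0, 3 | 15, 18 |
| $(\frac52,\frac12)$ | 0, 1, 3, 8 | 0, 1 | 6, 8 |
| $(\frac72,\frac12)$ | 0, 0, 1, 5 | 0, 0 | 1, 0 |
| $(\frac12,\frac32)$ | 0, 1, 2, 3 | 0, 1 | 3, 3 |
| $(\frac32,\frac32)$ | 0, 1, 2, 5 | 0, 1 | 3, 5 |
| $(\frac52,\frac32)$ | 0, 0, 2, 4 | 0, 0 | 3, 0 |

The entry 20 also uses the ten $(\frac12,\frac12)$ multiplets of degree four. The $Q^2$ column agrees channel by channel with the thirteen couplings of Ref. [8]. The $Q^4$ column sums to 99, and six combinations of these vanish on shell.

### 5.4 Four-Nucleon Contact Operators

The same construction gives the subleading four-nucleon force with little work. Spin or isospin $2,1,0$ carries the $S_4$ representation $[4],[31],[22]$, respectively.

- At degree zero there is one state, with $J=I=0$.
- At degree one the orbital part has $L=1$ and symmetry $[31]$. It combines once with each of $(S,I)=(1,0),(0,1),(1,1)$. For $I=0$ this gives $J=0,1,2$ once each. For $I=1$ it gives $J=0,2$ once and $J=1$ twice. These multiplets form $3+5=8$ unordered pairs.
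- At degree two the orbital parts are $[4]+[31]+[22]$ for $L=0,2$, and $[211]$ for $L=1$. They give $2,1,1$ states with $J=I=0$ for $L=0,1,2$. Each pairs with the state of degree zero.

Thus $H_4=1+12t^2+O(t^4)$.

## 6 Counting by the Number of Derivatives

We now sum the series of Ref. [12] itself. In this section $t$ counts derivatives, with $u_\mu$ counted as one.

### 6.1 The Four Branches

The Hilbert series is the average of four group integrals, on the branches $1,P,C,CP$ [12, 13, 14]. Each integrand is the character of the antisymmetrized single-particle modules. It is multiplied by $\det(1-tg)$ in the vector representation, which removes total derivatives.

Let $\varphi_r(x)=s(x^r)/\delta(t^r,x^r)$, and let $\langle\cdot\rangle$ denote the average over the unit circle.

On $SO(4)$, with vector eigenvalues $x_1^{\pm1},x_2^{\pm1}$, the Dirac module has the character $(1-t)\varphi_1(x_1)\varphi_1(x_2)$. The determinant is $\delta(t,x_1)\delta(t,x_2)$, and the Haar density is $\frac14(c_1-c_2)^2$. The double integral for a cycle type $\lambda$ therefore reduces to a $2\times2$ determinant:

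$$
Z_\lambda=\frac12\prod_{r\in\lambda}(1-t^r)\;\big[\langle f\rangle\langle c^2f\rangle-\langle cf\rangle^2\big],\qquad f=\delta(t,x)\prod_{r\in\lambda}\varphi_r . \tag{6.1}
$$

On the reflection component the eigenvalues are $1,-1,x,x^{-1}$. Odd powers of a reflection are traceless on the Dirac module, so only cycle types with even parts occur:

$$
Y_\lambda=(1-t^2)\Big\langle\frac{4-c^2}2\,\delta(t,x)\prod_{r\in\lambda}\frac{2\varphi_r}{1-t^r}\Big\rangle . \tag{6.2}
$$

On the $C$ and $CP$ branches we use $G$-parity, which exchanges the modules of $N$ and $\overline N$. The trace is then the character of the $A$ nucleon fields at the squared group element, so all cycle lengths are doubled.

A possible sign $(\pm1)^A$ is fixed at $A=1$. On the 64 bilinears without derivatives, $G$ and $GP$ have traces $8$ and $-8$. The characters above give these values at $x_1=x_2=y=1$ and at $x=-1$, $y=1$, so no extra sign is needed.

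A pion contributes its isovector character times $(1-t^2)/\det(1-tg)-1$. We mark the insertion of the latter factor in Eqs. (6.1) and (6.2) by a tilde. The pion also contributes a sign $-1$ for $P$ and a sign $-1$ for $G$. The second sign arises because $u_\mu\to u_\mu^T$ acts on the isospin components as $\operatorname{diag}(1,-1,1)$, which is minus a rotation.

Performing the isospin integrals gives

$$
\begin{aligned}
\mathcal H_{N^4}&=\tfrac18\big(Z_{1^4}+3Z_{2^2}+3Y_{2^2}\big),\\
\mathcal H_{N^4u}&=\tfrac1{16}\big(3\tilde Z_{1^4}-2\tilde Z_{1^22}+\tilde Z_{2^2}-2\tilde Z_4-\tilde Y_{2^2}+2\tilde Y_4\big),\\
\mathcal H_{N^6}&=\tfrac1{144}\big(5Z_{1^6}-6Z_{1^42}-4Z_{1^33}+9Z_{1^22^2}-12Z_{123}+8Z_{3^2}\big)\\
&\quad+\tfrac18\big(Z_{24}-Z_{2^3}+Y_{24}-Y_{2^3}\big).
\end{aligned}\tag{6.3}
$$

### 6.2 Results

All the terms in Eq. (6.3) are given as rational functions in the Appendix. The first two series simplify to

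$$
\mathcal H_{N^4}=\frac{5+t-t^2}{(1-t^2)^2}, \tag{6.4}
$$

$$
\mathcal H_{N^4u}=\frac{t\,(3+2t+2t^2+4t^3-6t^4+2t^5-t^6-3t^7+4t^8-t^9)}{(1-t)^2(1-t^2)(1-t^4)^2}. \tag{6.5}
$$

The first coefficients are:

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $N^4D^k$ | 5 | 1 | 9 | 2 | 13 | 3 | 17 | 4 |
| $N^4uD^k$ | 3 | **8** | 18 | **34** | 55 | 88 | 129 | 187 |
| $N^6D^k$ | 5 | 10 | 39 | 85 | 205 | 383 | 753 | 1291 |

Thirteen of the fifteen entries that overlap with Ref. [12] agree with it. The two bold entries are given there as 7 and 32.

For these two types the branches $(1,P,C,CP)$ contribute $(31,-1,-1,3)$ and $(133,-1,3,1)$. Their averages are 8 and 34. Reversing the signs of the last two branches gives exactly 7 and 32. The earlier values are thus the numbers of $C$-odd, $P$-even operators, which is what one obtains if the $G$-parity of the pion is taken to be $+1$. The corresponding $C$-even lists are short by at least one and two operators.

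## 7 Conclusion

We have obtained minimal covariant bases of the $A$-nucleon contact interactions, with at most one pion, at every chiral order. The Hilbert series of the $NN$, $\pi NN$ and $3N$ sectors are given in closed form, both by chiral order and by number of derivatives. The on-shell counts by chiral order are summarized below.

| sector | orders | couplings | series |
|---|---|---|---|
| $NN$ | $Q^0,Q^2,\dots$ | $2,7,12,17,22,\dots$ | Eq. (5.1) |
| $\pi NN$ | $Q,Q^3,\dots$ | $1,16,60,159,337,\dots$ | Eq. (5.2) |
| $3N$ | $Q^0,Q^2,\dots$ | $1,13,93,421,1445,\dots$ | Eqs. (3.3), (5.5), (5.6) |

Through $\nu=6$, these sectors need $38$, $17$ and $14$ couplings. The derivative-ordered lists of Ref. [12] for the same range contain $50$, $60$ and $139$ operators. The reduction arises because many combinations of covariant operators first contribute at a higher chiral order.

The on-shell counts presuppose that all sectors are kept, since field redefinitions move interactions between them. When this is not wanted, Eqs. (3.4) and (4.1) give the center-of-mass potentials. We have not treated vertices with two or more pions, quark-mass insertions or external currents.

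## Appendix: Integrals for the Derivative Counting

Each average in Eqs. (6.1) and (6.2) is a sum of residues at $x=0$ and at the roots of $x^r=t^r$. In the determinant, the pair $(1,c)$ may be replaced by $(1,\delta)$ at the cost of a factor $t^{-2}$. This lowers the order of the poles.

For example, $\lambda=1^6$ has $f=(2+c)^3/\delta^5$. The averages $a_k=\langle(2+c)^3\delta^{-k}\rangle$ are

$$
a_3=\frac{2(10-5t+t^2)}{(1-t)^5},\qquad a_4=\frac{20}{(1-t)^7(1+t)},\qquad a_5=\frac{10(2+3t+2t^2)}{(1-t)^9(1+t)^3},
$$

and $Z_{1^6}=(1-t)^6(a_3a_5-a_4^2)/(2t^2)$. The other cases are evaluated in the same way.

**Type $N^4$:**

$$
Z_{1^4}=\frac{2(5-t)}{(1-t)^2(1+t)},\qquad Z_{2^2}=\frac{2(3-t^2)}{(1-t^2)^2},\qquad Y_{2^2}=\frac4{(1-t^2)^2}.
$$

**Type $N^4u$:**

$$
\begin{aligned}
\tilde Z_{1^4}&=\frac{2(5-3t)}{(1-t)^5(1+t)^2}-Z_{1^4}, & \tilde Z_{1^22}&=\frac{2(t^2+2t-1)}{(1-t^4)^2}+\frac{2(1-t)^2}{1-t^4},\\
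\tilde Z_{2^2}&=\frac{2t^4(3-t^2)}{(1-t^2)^3(1+t^2)}, & \tilde Z_4&=\frac{2t^2}{1-t^4},\\
\tilde Y_{2^2}&=\frac{-4t^2}{(1-t^2)(1-t^4)}, & \tilde Y_4&=\frac{2t^2(1-t^2)}{(1-t^4)^2}.
\end{aligned}
$$

**Type $N^6$:**

$$
\begin{aligned}
Z_{1^6}&=\frac{10(7-7t+2t^2)}{(1-t)^8(1+t)^3}, & Z_{1^42}&=\frac{2(-1+18t-14t^2+6t^3+3t^4-4t^5)}{(1-t)^2(1-t^4)^3},\\
Z_{1^22^2}&=\frac{2(3+2t)}{(1+t)^2(1-t^4)^2}, & Z_{1^33}&=\frac{2(1-t^2)(-4+2t-t^2+3t^3+t^4)}{(1-t^3)(1-t^6)^2},\\
Z_{3^2}&=\frac{2(2-t-t^3)}{(1-t^3)^2(1-t^6)}, & Z_{123}&=\frac{2(1-t)(2+t^2-t^5)}{(1-t^3)(1-t^{12})},\\
Z_{2^3}&=\frac{-6(3-t^2)}{(1-t^2)^5(1+t^2)}, & Z_{24}&=\frac{-2}{(1-t^2)(1-t^8)},\\
Y_{2^3}&=\frac{-8t(2-t^2)}{(1-t^2)^5(1+t^2)}, & Y_{24}&=\frac{-4t^3}{(1-t^4)(1-t^8)}.
\end{aligned}
$$

For $N^6$, the identity branch begins $12,32,124,314,734,1460,2830,5018$. The $C$ and $CP$ branches together give $8,8,32,26,86,72,182,146$, and the $P$ branch vanishes. One quarter of the sum is the last row of the table in Sec. 6.2.
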